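\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\S}{\mathbb S}
\newcommand{\mF}{\mathcal F}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mM}{\mathcal M}
\newcommand{\mV}{\mathcal V}
\newcommand{\tT}{\mathtt T}
\newcommand{\tN}{\mathtt N}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\gs}{\nabla_{\S^2}}
\newcommand{\ds}{\mathrm{div}_{\S^2}}

\title{A short proof of the bifurcation of rotating waves\\ on a capillary drop}
\author{Claude}
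\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
\textbf{Abstract.}
We study rotating traveling waves on a nearly spherical drop of ideal,
irrotational liquid with surface tension. Baldi, Julin and La Manna proved that a
unique analytic curve of symmetric waves bifurcates from the sphere at each simple
eigenvalue. We give a short proof of their theorem, in the same function spaces.
The kinematic condition is solved by an explicit formula, built on the orthogonal
projection onto gradients in the unit ball. This projection changes the degree of a
spherical harmonic by at most two, a fact that replaces both the elliptic estimates
and the analytic theory of the Dirichlet-Neumann operator. What remains is one scalar
equation with diagonal linearization. The argument also gives an analytic curve of
waves at every multiple eigenvalue.

\tableofcontents

\section{Introduction and main results}

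A drop of incompressible, inviscid liquid that moves without vorticity under its own
surface tension is described by a region $\Om_t\subset\R^3$ and a velocity potential
$\Phi$, harmonic in $\Om_t$, such that
\begin{equation}\label{euler}
V_t=\la\nabla\Phi,\nu\ra,\qquad
\pa_t\Phi+\tfrac12|\nabla\Phi|^2+\sigma_0(H-2)=0\qquad\text{on }\pa\Om_t.
\end{equation}
Here $\sigma_0>0$ is the surface tension, and $V_t,\nu,H$ are the normal velocity, the
outer unit normal and the sum of the principal curvatures of $\pa\Om_t$. The unit ball
at rest is a solution, and its linear oscillations were found by Rayleigh
\cite{Rayleigh}.

A rotating traveling wave is a solution that is steady in a frame turning uniformly
about the $x_3$-axis. In that frame we describe the drop $\Om$ and its potential by two
real functions $\eta,\beta$ on $\S^2$:
\[
\pa\Om=\gamma(\S^2),\qquad \gamma(x)=(1+\eta(x))x,\qquad \beta=\Phi\circ\gamma.
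\]
The Dirichlet-Neumann operator is $G(\eta)\beta=\la\nabla\Phi,\nu\ra\circ\gamma$, where
$\Phi\in H^1(\Om)$ is the harmonic function with $\Phi\circ\gamma=\beta$. We also put
$H(\eta)=H\circ\gamma$ and
\[
J=\sqrt{(1+\eta)^2+|\gs\eta|^2},\qquad \mJ x=(-x_2,x_1,0),\qquad \mM=\la\mJ x,\gs\ra.
\]
Let $R(\alpha)=e^{\alpha\mJ}$ be the rotation of angle $\alpha$ about the $x_3$-axis.
For the wave $(\eta,\beta)\circ R(\om t)$, problem \eqref{euler} is written in
\cite{BJL} as the equation $\mF(\om,u)=0$, where $u=(\eta,\beta)$ and
$\mF=(\mF_1,\mF_2)$ is given by
\begin{align}
\mF_1&=\om\mM\eta-\frac{J}{1+\eta}\,G(\eta)\beta,\label{F1}\\
\mF_2&=\om\mM\beta
-\frac12\Big(G(\eta)\beta+\frac{\la\gs\beta,\gs\eta\ra}{(1+\eta)J}\Big)^2
+\frac{|\gs\beta|^2}{2(1+\eta)^2}+\sigma_0\big(H(\eta)-2\big).\label{F2}
\end{align}
Throughout the paper we fix integers $\ell_0\ge2$ and $1\le m_0\le\ell_0$, and we set
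\begin{equation}\label{omstar}
c_0=\frac{(\ell_0+2)(\ell_0-1)\ell_0}{m_0^2},\qquad \om_*=\sqrt{\sigma_0c_0}.
\end{equation}
We refer to the numbers $\om_*$ as the eigenvalues of the problem.

The main theorem of Baldi, Julin and La Manna \cite[Theorem 6.13]{BJL} says that, under
an arithmetic condition on $(\ell_0,m_0)$, the nontrivial solutions of $\mF=0$ near
$(\om_*,0)$ with two reflection symmetries form a single analytic curve. Its proof has
two parts. The first is the analyticity of $G(\eta)$. It uses a change of variables with
a cut-off, higher order elliptic regularity, extension, trace and product estimates in
the ball, and tame bounds for power series. The second part determines the kernel, the
range and the inverse of a $2\times2$ matrix of operators, and checks the transversality
condition of Crandall and Rabinowitz.

Our proof replaces both parts, and it rests on two observations. First, $\mF_1=0$ is a
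linear Neumann problem, which determines $\beta$ from $\om$ and $\eta$ up to a constant.
Eliminating $\beta$ leaves a scalar equation whose linearization is diagonal for every
$\om$. Second, the Neumann problem can be solved with no elliptic estimates. We pull it
back to the unit ball by the homogeneous extension of $\gamma$. The coefficients are
then discontinuous at the origin, but they do not depend on the radius, so we measure
regularity in the angular variables only. In such norms the orthogonal projection $\Pi$
onto gradients is bounded, because it is a band matrix with respect to the degree of
spherical harmonics. One geometric series then gives $\beta$, and its analytic
dependence on $\eta$, in exactly the spaces of \cite{BJL}.

The steps and results are the following:
\begin{itemize}
\item Lemma \ref{lem:proj} (boundedness of $\Pi$) and Proposition \ref{prop:b}
(formula for $\beta$);
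\item Lemma \ref{lem:scalar} (the scalar equation);
\item Theorem \ref{thm:main} (the bifurcation theorem of \cite{BJL}, with uniqueness
and analyticity);
\item Theorem \ref{thm:all} (an analytic curve at every $\om_*$, with no arithmetic
condition).
\end{itemize}
The tools are spherical harmonics, basic facts about $H^1$, the algebra property of
Sobolev spaces on $\S^2$, and the implicit function theorem. No result of \cite{BJL} is
used. The tame estimates and the shape derivative formula of that paper are not needed,
and we do not reprove them.

\medskip

\emph{Related literature.}
The Neumann problem for the liquid in a rotating cavity goes back to Stokes
\cite{Stokes}, and its solution is known as the Stokes-Zhukovsky potential. Reducing a
free boundary problem to an equation for the shape is also a known device. Meyer, Niebel
and Seis \cite{MNS} use it for translating drops. The closest instance we know is the
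work of Gebhard, Niebel and Seis \cite{GNS} on relative equilibria of a two-phase flow,
where Neumann problems lead to a shape equation with diagonal linearization at the
sphere. Our contribution is the elementary way in which Section \ref{sec:kin} carries
out the reduction, and the resulting proof of the theorem of \cite{BJL}.

The homogeneous change of variables appears in \cite{BJL,VO}. Norms with high regularity
in the tangential directions only are used in \cite{Lannes} and, by means of local
charts, in \cite{BJL2}, where sharp estimates for $G(\eta)$ are proved. Solving a
divergence form equation by a resolvent of the projection onto gradients is familiar in
the theory of composite media, see \cite{GP}. Lemma \ref{lem:LS} is the classical
Lyapunov-Schmidt argument for a simple eigenvalue \cite{BT,CR}.

Baldi, La Manna and La Scala \cite{BLL} proved by variational methods that every $\om_*$
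is a bifurcation point. They obtain a lower bound on the number of orbits of solutions,
which we do not recover, but no analytic curve at a general multiple eigenvalue. They
also note that functions with a discrete rotational symmetry form invariant subspaces.
Theorem \ref{thm:all} follows by choosing the symmetry so that the kernel becomes a line,
as is customary in equivariant bifurcation theory \cite{GSS}.

\section{Notations and preliminaries}

We fix a real number $s>3/2$, and we take $\eta\in H^{s+1}(\S^2)$ small and
$\beta\in H^{s+\frac12}(\S^2)$. The setting of \cite{BJL} is the case of integer $s\ge2$.
The open unit ball is $B$, and its points are written $x=r\theta$ with $\theta\in\S^2$.
Analytic means real analytic. We use the implicit function theorem in its analytic form:
if the equation is given by an analytic map between Banach spaces, then the implicit
function is analytic \cite[Chapter 4]{BT}.

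\subsection{Spherical harmonics and Sobolev spaces}

A spherical harmonic of degree $\ell$ is the restriction to $\S^2$ of a homogeneous
harmonic polynomial $p$ of degree $\ell$. Every polynomial is a finite sum of terms
$|x|^{2j}p(x)$ with such $p$. We use the standard orthonormal basis $\ph_{\ell,m}$,
$|m|\le\ell$, of $L^2(\S^2)$, see \cite{AH}. Up to normalization,
$\ph_{\ell,0}$ is the Legendre polynomial $P_\ell(x_3)$, and for $m\ge1$ the functions
$\ph_{\ell,m}$ and $\ph_{\ell,-m}$ are the real and imaginary parts of
$P_\ell^{(m)}(x_3)(x_1+ix_2)^m$. Thus
\begin{equation}\label{harm}
-\Delta_{\S^2}\ph_{\ell,m}=\ell(\ell+1)\ph_{\ell,m},\qquad
\mM\ph_{\ell,m}=-m\ph_{\ell,-m}.
\end{equation}
The function $\ph_{\ell,m}$ is even in $x_2$ if $m\ge0$ and odd if $m<0$, and its parity
in $x_3$ is $(-1)^{\ell-m}$.

For $g\in L^2(\S^2)$ let $g_\ell$ be its component of degree $\ell$, with $g_{-1}=0$.
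The Sobolev space $H^t=H^t(\S^2)$, $t\ge0$, is normed by
\[
\|g\|_{H^t}^2=\sum_{\ell\ge0}(1+\ell)^{2t}\|g_\ell\|_{L^2(\S^2)}^2.
\]
First order differential operators with smooth coefficients are bounded from $H^{t+1}$
to $H^t$. For $t>1$ the space $H^t$ embeds in $C^{0,\mu}$ for some $\mu>0$, and it is an
algebra:
\begin{equation}\label{alg}
\|gh\|_{H^t}\le C_t\|g\|_{H^t}\|h\|_{H^t},
\end{equation}
see \cite[Chapters 4 and 13]{Taylor}. By the binomial series, $g\mapsto(1+g)^a$ is
therefore analytic near $0$ in $H^t$ for all $t>1$, $a\in\R$. In particular
$(1+\eta)^{-1}$ and $J^{-1}$ are analytic maps of $\eta\in H^{s+1}$ into $H^s$ near
$\eta=0$, and $J^{-1}=1-\eta+O(\|\eta\|_{H^{s+1}}^2)$.

\subsection{The boundary of the drop}

The area element of $\pa\Om$ is $(1+\eta)J\,d\sigma$, and its normal at $\gamma(\theta)$
is $\nu=((1+\eta)\theta-\gs\eta)/J$. Extend $\nu$ to be constant along rays. The
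extension is a unit vector field, so its divergence on $\pa\Om$ is the mean curvature:
\begin{equation}\label{H}
H(\eta)=\frac2J-\frac1{1+\eta}\,\ds\Big(\frac{\gs\eta}{J}\Big)
=\frac2J-\frac{|\gs\eta|^2}{(1+\eta)^2J}-\ds\Big(\frac{\gs\eta}{(1+\eta)J}\Big).
\end{equation}
By the last expression, $\eta\mapsto H(\eta)$ is analytic near $0$ from $H^{s+1}$ to
$H^{s-1}$, and
\begin{equation}\label{Hlin}
H(0)=2,\qquad H'(0)=-\Delta_{\S^2}-2.
\end{equation}

The function $G(\eta)\beta$ is characterized by Green's formula
\begin{equation}\label{green}
\int_\Om\la\nabla\Phi,\nabla\chi\ra\,dy
=\int_{\S^2}\big(G(\eta)\beta\big)\,(\chi\circ\gamma)\,(1+\eta)J\,d\sigma
\qquad\forall\chi\in H^1(\Om),
\end{equation}
and the reader may take \eqref{green} as its definition. It agrees with the pointwise
one. Indeed $\eta,\beta\in C^{1,\mu}$ for some $\mu\in(0,1)$, and a harmonic function with
$C^{1,\mu}$ boundary values on a bounded $C^{1,\mu}$ domain is $C^{1,\mu}$ up to the
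boundary \cite[Theorem 8.34]{GT}, so the divergence theorem applies. This classical fact
plays no other role below.

\section{Solution of the kinematic equation}\label{sec:kin}

In this section we solve the equation $\mF_1=0$ for $\beta$.

\subsection{The projection onto gradients}

Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and the scalar product of $L^2(B;\R^3)$.
For a function $F$ on $B$, we define $F_\ell$ by taking the component of degree $\ell$ of
$F(r\,\cdot)$ for each $r$. For a vector field we do so in each Cartesian component. Let
$\mV\subset L^2(B;\R^3)$ be the Hilbert space with norm
\[
\|F\|_\mV^2=\sum_{\ell\ge0}(1+\ell)^{2s}\|F_\ell\|^2
=\int_0^1\|F(r\,\cdot)\|_{H^s}^2\,r^2\,dr.
\]
If $K=K(\theta)$ is a $3\times3$ matrix with entries in $H^s$, then \eqref{alg}, applied
for each $r$, and the embedding $H^s\subset L^\infty$ give
\begin{equation}\label{mult}
\|KF\|_\mV\le C\|K\|_{H^s}\|F\|_\mV,\qquad \|KF\|\le C\|K\|_{H^s}\|F\|.
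\end{equation}

By the Poincar\'e inequality, the gradients of functions in $H^1(B)$ form a closed
subspace of $L^2(B;\R^3)$. Let $\Pi$ be the orthogonal projection onto it. Given $F$,
write $\Pi F=\nabla w$, where the trace of $w$ on $\S^2$ has zero mean, and call this
trace $\tT F$.

\begin{lemma}\label{lem:proj}
The operators $\Pi:\mV\to\mV$ and $\tT:\mV\to H^{s+\frac12}$ are bounded.
\end{lemma}

\begin{proof}
We write $\nabla w_\ell$ for $\nabla(w_\ell)$. Every $w\in H^1(B)$ has the following
properties:
\begin{itemize}
\item[(a)] $w_\ell\in H^1(B)$, and $\nabla w=\sum_\ell\nabla w_\ell$ is an orthogonal sum
in $L^2(B;\R^3)$;
\item[(b)] $\nabla w_\ell$ has components of degree $\ell-1$ and $\ell+1$ only;
\item[(c)] $\ell\,\|(w|_{\S^2})_\ell\|_{L^2(\S^2)}^2\le\|\nabla w_\ell\|^2$.
\end{itemize}
Suppose first that $w$ is a polynomial. Then $w_\ell$ is a sum of terms $|x|^{2j}p$, with
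$p$ harmonic and homogeneous of degree $\ell$. Property (a) follows from
$\nabla=\theta\,\pa_r+r^{-1}\gs$, since spherical harmonics of different degrees are
orthogonal, and so are their tangential gradients. For (b), note that
\[
\pa_i(|x|^{2j}p)=2j|x|^{2j-2}x_ip+|x|^{2j}\pa_ip,
\]
and that $\pa_ip$ and $x_ip-(2\ell+1)^{-1}|x|^2\pa_ip$ are harmonic, of degrees $\ell-1$
and $\ell+1$. Property (c) is the Dirichlet principle, because the harmonic extension
$r^\ell g_\ell(\theta)$ of a spherical harmonic $g_\ell$ satisfies
\begin{equation}\label{energy}
\|\nabla(r^\ell g_\ell)\|^2=\ell\,\|g_\ell\|_{L^2(\S^2)}^2.
\end{equation}
By (a), the maps $w\mapsto w_\ell$ are mutually orthogonal projections for the $H^1(B)$
scalar product. Since polynomials are dense in $H^1(B)$, (a)--(c) extend to all $w$.

Now let $F\in\mV$ and $\Pi F=\nabla w$. By (a) and (b),
\[
\|\nabla w_\ell\|^2=(\nabla w,\nabla w_\ell)=(F,\nabla w_\ell)
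=(F_{\ell-1}+F_{\ell+1},\nabla w_\ell).
\]
Hence $\|\nabla w_\ell\|\le\|F_{\ell-1}\|+\|F_{\ell+1}\|$, and
$\sum_\ell(1+\ell)^{2s}\|\nabla w_\ell\|^2\le C\|F\|_\mV^2$. The bound for $\tT$ now
follows from (c). The bound for $\Pi$ follows from
$\|(\Pi F)_\ell\|\le\|\nabla w_{\ell-1}\|+\|\nabla w_{\ell+1}\|$, which holds by (a)
and (b).
\end{proof}

We also need the explicit solution of the Neumann problem in $B$. For $g\in H^s$ with
zero mean, let
\[
\tN g=\sum_{\ell\ge1}\ell^{-1}\nabla(r^\ell g_\ell).
\]
The $\ell$-th term has degree $\ell-1$, so $\|\tN g\|_\mV\le\|g\|_{H^s}$ by
\eqref{energy}. The field $\tN g$ is a gradient and, term by term,
\begin{equation}\label{N}
(\tN g,\nabla\chi)=\int_{\S^2}g\chi\,d\sigma\quad\forall\chi\in H^1(B),\qquad
\tT\tN g=\sum_{\ell\ge1}\ell^{-1}g_\ell.
\end{equation}

\subsection{A formula for the potential}

From now on the quotients $m/\ell$ and $m^2/\ell$ are understood to be $0$ when $\ell=0$.

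\begin{proposition}\label{prop:b}
There are an open ball $U\subset H^{s+1}$ centered at $0$ and an analytic map
$b:U\to H^{s+\frac12}$, whose values have zero mean, such that for all $\om\in\R$,
$\eta\in U$, $\beta\in H^{s+\frac12}$,
\begin{equation}\label{equiv}
\mF_1(\om,\eta,\beta)=0\quad\Longleftrightarrow\quad
\beta-\om\,b(\eta)\ \text{is constant}.
\end{equation}
Moreover $b(0)=0$ and $b'(0)\ph_{\ell,m}=-(m/\ell)\,\ph_{\ell,-m}$.
\end{proposition}

\begin{proof}
The formula $\gamma(r\theta)=(1+\eta(\theta))r\theta$ extends $\gamma$ to a bi-Lipschitz
map of $B$ onto $\Om$, so composition with $\gamma$ identifies $H^1(\Om)$ with $H^1(B)$.
Its Jacobian matrix $A=(1+\eta)I+\theta\,(\gs\eta)^T$ does not depend on $r$. Put
\begin{equation}\label{Kg}
K(\eta)=(\det A)\,A^{-1}A^{-T}-I,\qquad
g(\eta)=(1+\eta)^2\mM\eta=\tfrac13\mM\big[(1+\eta)^3\big].
\end{equation}
Since $H^s$ is an algebra, $g$ and the entries of $K$ are analytic near $\eta=0$ with
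values in $H^s$. Also $K(0)=0$, $g(0)=0$, $g'(0)=\mM$, and $g(\eta)$ has zero mean by
\eqref{harm}.

The equation $\mF_1=0$ reads $(1+\eta)J\,G(\eta)\beta=\om g$. Change variables in
\eqref{green}, with $w=\Phi\circ\gamma$. We find that $\mF_1=0$ if and only if $\beta$ is
the trace of a function $w\in H^1(B)$ such that
\begin{equation}\label{weak}
\big((I+K)\nabla w,\nabla\chi\big)=\om\int_{\S^2}g\chi\,d\sigma
\qquad\forall\chi\in H^1(B).
\end{equation}
(For the ``if'' part, the test functions with compact support show that
$w\circ\gamma^{-1}$ is harmonic.) By \eqref{N}, identity \eqref{weak} says that the field
$F=\nabla w$ solves
\begin{equation}\label{resolvent}
(I+\Pi K)F=\om\,\tN g.
\end{equation}
Conversely, any $F\in L^2(B;\R^3)$ that solves \eqref{resolvent} is a gradient, because
$F=\om\tN g-\Pi KF$.

By Lemma \ref{lem:proj} and \eqref{mult}, if $U$ is small then $\Pi K$ has norm at most
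$1/2$ both on $L^2(B;\R^3)$ and on $\mV$. Hence \eqref{resolvent} has exactly one solution
in $L^2(B;\R^3)$, and this solution lies in $\mV$. This proves \eqref{equiv} with
\begin{equation}\label{b}
b(\eta)=\tT\,\big(I+\Pi K(\eta)\big)^{-1}\,\tN g(\eta).
\end{equation}
By \eqref{mult}, $\eta\mapsto\Pi K(\eta)$ is analytic with values in the Banach algebra
of bounded operators on $\mV$, where inversion is analytic. So $b$ is analytic. Finally,
$g(0)=0$ and $K(0)=0$ give $b(0)=0$ and $b'(0)=\tT\tN\mM$, which is computed by
\eqref{harm} and \eqref{N}.
\end{proof}

\section{Rotating waves}

In this section we insert the potential \eqref{b} into $\mF_2=0$ and solve for the shape.

\subsection{The scalar equation and its linearization}

For $\om\in\R$ and $\eta\in U$ define
\[
f(\om,\eta)=\mF_2\big(\om,\eta,\om b(\eta)\big).
\]
By Proposition \ref{prop:b}, if $\beta$ has zero mean then
\begin{equation}\label{reduction}
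\mF(\om,\eta,\beta)=0\quad\Longleftrightarrow\quad
\beta=\om b(\eta)\ \text{ and }\ f(\om,\eta)=0.
\end{equation}

\begin{lemma}\label{lem:scalar}
For $U$ small, the map $f:\R\times U\to H^{s-1}$ is analytic, and $f(\om,0)=0$. The
operator $L_\om=\pa_\eta f(\om,0)$ is diagonal:
\begin{equation}\label{d}
L_\om\ph_{\ell,m}=d_{\ell,m}(\om)\,\ph_{\ell,m},\qquad
d_{\ell,m}(\om)=\sigma_0(\ell+2)(\ell-1)-\om^2\,\frac{m^2}{\ell}.
\end{equation}
\end{lemma}

\begin{proof}
For $\beta=\om b(\eta)$ we have $(1+\eta)J\,G(\eta)\beta=\om g$, with $g$ as in
\eqref{Kg}. So the operator $G$ drops out of \eqref{F2}, and
\[
f=\sigma_0\big(H(\eta)-2\big)+\om^2\Big(\mM b+\frac{|\gs b|^2}{2(1+\eta)^2}
-\frac{(g+\la\gs b,\gs\eta\ra)^2}{2(1+\eta)^2J^2}\Big).
\]
The coefficient of $\om^2$ is analytic with values in the algebra $H^{s-\frac12}$, and its
last two terms vanish to second order at $\eta=0$. With \eqref{H} and \eqref{Hlin}, this
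shows that $f$ is analytic, that $f(\om,0)=0$, and that
$L_\om=-\sigma_0(\Delta_{\S^2}+2)+\om^2\mM b'(0)$. Now use \eqref{harm}.
\end{proof}

We call $\ph_{\ell,m}$ \emph{resonant} if $d_{\ell,m}(\om_*)=0$. By \eqref{omstar}, and
since $d_{0,0}=-2\sigma_0$, this means that $\ell\ge1$ and
\begin{equation}\label{dioph}
(\ell+2)(\ell-1)\ell=c_0m^2.
\end{equation}
Every resonant harmonic satisfies
\begin{equation}\label{finite}
1\le\ell\le c_0.
\end{equation}
Indeed, for $\ell\ge2$ equation \eqref{dioph} gives $\ell^3\le c_0m^2\le c_0\ell^2$. In
particular $c_0\ge\ell_0\ge2$, which covers the case $\ell=1$.

\subsection{Symmetries and simple eigenvalues}

\begin{lemma}\label{lem:sym}
Let $M$ be an orthogonal matrix with $M\mJ=\kappa\mJ M$, where $\kappa=\pm1$. Then, for
$\eta\in U$,
\[
b(\eta\circ M)=\kappa\,b(\eta)\circ M,\qquad f(\om,\eta\circ M)=f(\om,\eta)\circ M.
\]
\end{lemma}

\begin{proof}
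Composition with $M$ preserves $U$ and replaces $\Om$ by its isometric copy $M^{-1}\Om$.
Hence it commutes with $G$, $H$, $J$ and with scalar products of gradients, while
$\mM(\eta\circ M)=\kappa(\mM\eta)\circ M$ by the chain rule. So replacing $(\eta,\beta)$
by $(\eta\circ M,\kappa\beta\circ M)$ turns $(\mF_1,\mF_2)$ into
$(\kappa\mF_1\circ M,\mF_2\circ M)$. The first identity follows from \eqref{equiv} with
$\om=1$, since both sides have zero mean. The second follows from the first and the
definition of $f$.
\end{proof}

\begin{lemma}\label{lem:LS}
Let $E\subset L^2(\S^2)$ be the closed span of a subset of the basis $\{\ph_{\ell,m}\}$,
and assume that $f$ maps $\R\times(U\cap E)$ into $E$. Assume that this subset contains
exactly one resonant harmonic $\ph=\ph_{\ell_1,m_1}$, and that $m_1\ne0$. Then, near
$(\om_*,0)$ in $\R\times(H^{s+1}\cap E)$, the zeros of $f$ are the line $\eta=0$ and one
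analytic curve $(\om(\e),\eta(\e))$, with
\[
\om(0)=\om_*,\qquad \eta(\e)=\e\ph+O(\e^2).
\]
\end{lemma}

\begin{proof}
Let $E'$ be the orthogonal complement of $\ph$ in $E$, and $Q$ the orthogonal projection
onto $E'$. Write $\eta=\e\ph+\zeta$ with $\zeta\in E'$. On the harmonics that span $E'$
the numbers $d_{\ell,m}(\om_*)$ are nonzero, and they equal $\sigma_0\ell^2+O(\ell)$ as
$\ell\to\infty$, uniformly in $|m|\le\ell$. So $L_\om$ is an isomorphism of
$H^{s+1}\cap E'$ onto $H^{s-1}\cap E'$ for $\om=\om_*$, and hence for $\om$ near $\om_*$.

By the implicit function theorem, the equation $Qf(\om,\e\ph+\zeta)=0$ is locally
equivalent to $\zeta=\zeta(\om,\e)$, where $\zeta(\om,\e)$ is analytic and
$\zeta(\om,0)=0$. Differentiating the equation in $\e$ and using $QL_\om\ph=0$, we get
$\pa_\e\zeta(\om,0)=0$. The remaining component of $f$ vanishes at $\e=0$, so
\[
\int_{\S^2}f\big(\om,\e\ph+\zeta(\om,\e)\big)\,\ph\,d\sigma=\e\,a(\om,\e)
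\]
with $a$ analytic, and
$a(\om,0)=d_{\ell_1,m_1}(\om)=(\om_*^2-\om^2)\,m_1^2/\ell_1$. This function has a simple
zero at $\om_*$. Therefore $a=0$ is locally the graph of an analytic function $\om(\e)$,
and we take $\eta(\e)=\e\ph+\zeta(\om(\e),\e)$. The factor $\e=0$ gives the line $\eta=0$.
\end{proof}

For small $\e\ne0$ these drops are not balls. Indeed $m_1\ne0$ forces $\ell_1\ge2$ in
\eqref{dioph}, so $H(\eta(\e))=2+\e(\ell_1+2)(\ell_1-1)\ph+O(\e^2)$ is not constant.

We can now prove the theorem of \cite{BJL}. Let $X\subset L^2(\S^2)$ consist of the
functions that are even in $x_2$ and in $x_3$, and $Y$ of those that are odd in $x_2$ and
even in $x_3$. Put
\[
Z^s=(H^{s+1}\cap X)\times(H^{s+\frac12}\cap Y),\qquad
v_*=\big(\ell_0\,\ph_{\ell_0,m_0},\ -\om_*m_0\,\ph_{\ell_0,-m_0}\big).
\]
Under the hypothesis below, and for an integer $s=k\ge2$, the spaces $\R v_*$ and $Z^k$
are those denoted in \cite{BJL} by $V_{\rm res}$ and
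$V_{\rm res}\oplus W_{\rm res}^{k-1/2}$.

\begin{theorem}\label{thm:main}
Let $\sigma_0>0$ and $s>3/2$. Let $\ell_0\ge2$ and $1\le m_0\le\ell_0$, with $\ell_0-m_0$
even, and let $c_0,\om_*$ be as in \eqref{omstar}. Suppose that $(\ell_0,m_0)$ is the only
solution of \eqref{dioph} in the set
\[
\{(\ell,m)\in\Z^2:\ 1\le\ell\le c_0,\ \ 0\le m\le\ell,\ \ \ell-m\text{ even}\}.
\]
Then $\om_*$ is a bifurcation point. More precisely, there are a neighborhood of
$(\om_*,0)$ in $\R\times Z^s$ and an analytic curve $(\om_\tau,u_\tau)\in\R\times Z^s$,
$|\tau|<\tau_0$, such that the solutions of $\mF(\om,u)=0$ with $u\ne0$ in that
neighborhood are exactly the points of the curve with $\tau\ne0$. One has
\[
\om_\tau=\om_*+O(\tau),\qquad u_\tau=\tau v_*+O(\tau^2),
\]
and $u_\tau-\tau v_*$ is orthogonal to $v_*$ in $L^2(\S^2)\times L^2(\S^2)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:sym} to $\mathrm{diag}(1,-1,1)$, for which $\kappa=-1$, and to
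$\mathrm{diag}(1,1,-1)$, for which $\kappa=1$. It gives $b(\eta)\in Y$ and
$f(\om,\eta)\in X$ for $\eta\in U\cap X$. The space $X$ is spanned by the $\ph_{\ell,m}$
with $m\ge0$ and $\ell-m$ even. By \eqref{finite} and the hypothesis, the only resonant
one is $\ph_{\ell_0,m_0}$. So Lemma \ref{lem:LS} applies with $E=X$.

Functions in $Y$ have zero mean. By \eqref{reduction}, the zeros of $\mF$ near
$(\om_*,0)$ in $\R\times Z^s$ are therefore the line $u=0$ and the analytic curve
$(\om(\e),u(\e))$, where $u(\e)=\big(\eta(\e),\,\om(\e)\,b(\eta(\e))\big)$. The formula
for $b'(0)$ gives $u'(0)=v_*/\ell_0$. Let $\tau(\e)v_*$ be the orthogonal projection of
$u(\e)$ onto $\R v_*$. Then $\tau(\e)$ is analytic, $\tau(0)=0$ and $\tau'(0)=1/\ell_0$,
so we may take $\tau$ as the parameter.
\end{proof}

\subsection{Eigenvalues of any multiplicity}

If the symmetry class is chosen according to $\om_*$, no arithmetic condition is needed.

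\begin{theorem}\label{thm:all}
Let $\sigma_0>0$, $s>3/2$, $\ell_0\ge2$ and $1\le m_0\le\ell_0$. Among the finitely many
resonant harmonics, let $\ph_{\ell_1,m_1}$ be the one with the largest $m$. Then
$\mF=0$ has an analytic curve of nonspherical solutions in
$\R\times H^{s+1}\times H^{s+\frac12}$ issuing from $(\om_*,0)$, along which
$\eta=\e\ph_{\ell_1,m_1}+O(\e^2)$.
\end{theorem}

\begin{proof}
The left side of \eqref{dioph} is strictly increasing for $\ell\ge1$, so a resonant
harmonic is determined by its index $m$. Also $m_1\ge m_0\ge1$. Let $E$ consist of the
functions invariant under the three matrices
\[
\mathrm{diag}(1,-1,1),\qquad R(2\pi/m_1),\qquad -R(\pi\ell_1/m_1).
\]
By Lemma \ref{lem:sym}, $f$ maps $\R\times(U\cap E)$ into $E$. The functions invariant
under the first two matrices are spanned by the $\ph_{\ell,jm_1}$ with $j\ge0$, and the
third matrix multiplies $\ph_{\ell,jm_1}$ by $(-1)^{\ell+j\ell_1}$. So $E$ is spanned by
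those with $\ell+j\ell_1$ even. By the choice of $m_1$, resonance requires $j=0$ or
$j=1$. The first case gives $\ph_{1,0}\notin E$, and the second gives
$\ph_{\ell_1,m_1}\in E$. The claim follows from Lemma \ref{lem:LS} and
\eqref{reduction}.
\end{proof}

\end{document}
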